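# An elementary proof of the dimension formula for generic semialgebraic splines

Claude

*Autonomous unpublished manuscript*

**Abstract.** DiPasquale and Sottile computed the dimension of the space of $C^r$ splines of degree at most $d$ on a generic planar mesh with algebraic edges, for all $d$ above an explicit bound. We give a short, self-contained proof that uses no homology, free resolutions or Castelnuovo–Mumford regularity. The bound comes from the fact that coprime binary forms of degrees $m$ and $m'$ generate all forms of degree at least $m+m'-1$. The proof also removes one of the four genericity conditions, and its bound is never larger than the original one.

## 1. The theorem

A *mesh* $\Delta$ is a finite cell complex in $\mathbb R^2$, as in [DS], whose edges are arcs (with two distinct endpoints) of irreducible real algebraic curves. Let $\Sigma$ be its set of faces, let $\phi_2=|\Sigma|$, and let $\phi_1\ge1$ be the number of interior edges. Throughout, $\tau$ denotes an interior edge and $v$ an interior vertex.

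The curve of $\tau$, regarded in $\mathbb P^2(\mathbb C)$, is defined by an irreducible form $G_\tau\in\mathbb R[x,y,z]$ of degree $n_\tau$. Edges on the same curve get the same form. Fix $r\ge0$ and call $p_\tau=G_\tau^{r+1}$ the *label* of $\tau$.

Let $\tau^+,\tau^-$ be the faces on the two sides of $\tau$. The *jump* across $\tau$ of a list $F=(F_\sigma)_{\sigma\in\Sigma}$ is $F_{\tau^+}-F_{\tau^-}$. A *spline* is a list of polynomials whose jump across each $\tau$ is divisible by $p_\tau$. This is Wang's standard description of $C^r$ smoothness [W], and is also the starting point of [DS]. After homogenizing, the space $C^r_d(\Delta)$ consists of the splines whose entries are real forms of degree $d$.

For $\xi\in\mathbb P^2(\mathbb C)$, let $U_\xi\subset\mathbb R^2$ be the union of all open faces, the open interior edges whose curves pass through $\xi$, and the interior vertices all of whose edges have this property. A mesh that is generic in the sense of [DS, Def. 4.5] satisfies the following conditions.

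- **(G1)** The distinct curves of the edges at $v$ are smooth at $v$ and have distinct tangents there.
- **(G2)** These curves have no common point other than $v$.
- **(G3)** For every $\xi$, each component of $U_\xi$ is contractible.
- **(G4)** The interior edges of any one face lie on distinct curves.

Smoothness in (G1) is implicit in [DS], where the initial forms at $v$ are taken to be linear. The components in (G3) are the sets $\Delta_{P,\sigma}$ of [DS], for the prime $P$ generated by the real forms vanishing at $\xi$.

Let $t_v$ be the minimum of $r+2$ and the number of distinct curves of edges at $v$. Put
$$a_v=\Big\lfloor\frac{r+1}{t_v-1}\Big\rfloor,\qquad \mu_v=\binom{r+a_v+2}{2}-t_v\binom{a_v+1}{2}.$$

The *dual graph* $\Gamma$ has the faces as nodes, with $\tau$ joining $\tau^-$ to $\tau^+$. A *cluster* $T$ is a connected component of the subgraph formed by all edges with one given label, together with their end nodes. Write $p_T$ for that label. Let $q_T$ be the product of the other labels that occur on edges of faces of $T$, each label taken once. Put
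$$D^*=\max_T\,\deg(p_Tq_T).$$

**Theorem 1.** *If $\Delta$ satisfies (G1)–(G3), then for all $d\ge D^*-2$,*
$$\dim C^r_d(\Delta)=(\phi_2-\phi_1)\binom{d+2}{2}+\sum_\tau\binom{d-(r+1)n_\tau+2}{2}+\sum_v\mu_v. \tag{1}$$

### Previous results

DiPasquale and Sottile proved (1) for $d\gg0$ under (G1)–(G3) [DS, Thm. 4.10, Rem. 4.11]. Assuming (G4) as well, they obtained it for $d\ge D-2$ [DS, Thm. 5.1]. Here $D$ is the maximum over $\tau$ of $(r+1)\sum_\rho n_\rho$, where $\rho$ runs over the interior edges of $\tau^+\cup\tau^-$.

Under (G4) each cluster is a single edge with its two faces, so $D^*\le D$. Thus Theorem 1 contains both results.

Their proof, the only one I know, has three parts.

1. The Billera–Schenck–Stillman chain complex, long exact sequences and excision show that a homology module has finite length.
2. The value of $\mu_v$ is imported from [DSS, Thm. 4.1, Cor. 3.4], which uses a free resolution from [SS].
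3. The bound is obtained by three reductions adapted from [D]. They rely on Castelnuovo–Mumford regularity, projective dimension, and the exactness of a Čech-type complex of locally supported splines.

For meshes of convex polygons, the dimension in large degree is due to McDonald and Schenck [MS], and the bound $D-2$ to DiPasquale [D]. Lower thresholds are known for straight-edged triangulations: $3r+2$ by Hong [H], and $3r+1$ in a recent preprint of Wu and Deng [WD]. These results do not cover curved edges.

### What is new

The main new step is Lemma 3, a direct cancellation of leading forms that replaces the whole regularity argument and does not need (G4). The other two parts are replaced by short direct arguments. Beyond linear algebra and unique factorization, the proof uses only the Jordan curve theorem, the Nullstellensatz, localization at a point, and the fact that coprime plane curves meet in finitely many points.

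Several ingredients have earlier sources. The cokernel $M$ below comes from Billera and Rose [BR]. The graphs $\Gamma_\xi$ and the localization in Lemma 4 follow [MS]. The splines used in Lemma 3 extend those of [D] and [DS, §5.3], and restriction to a general line is a classical device of Castelnuovo. The count in Lemma 5 is due to Schumaker [S] for lines and to [DSS] for curves. Our proof of it uses classical apolarity, applied to splines in [GS].

## 2. Proof of Theorem 1

### 2.1. Cycles

Let $\Gamma_\xi\subset\Gamma$ consist of all nodes and of the edges whose curves pass through $\xi$. Cycles of length one or two count as cycles.

**Lemma 2.** *If $\xi$ is not an interior vertex, then $\Gamma_\xi$ is a forest. The graph $\Gamma_v$ has exactly one cycle, which consists of all the edges at $v$. Every cluster is a tree.*

*Proof.* Given a cycle in $\Gamma_\xi$, draw a simple closed curve $\gamma\subset U_\xi$ that crosses each edge of the cycle once and otherwise stays in open faces. By (G3), the inside of $\gamma$ lies in $U_\xi$. So any vertex inside $\gamma$ is an interior vertex, and equals $\xi$ by (G2).

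An edge belongs to the cycle if and only if exactly one of its endpoints is inside $\gamma$. Hence $\xi$ is an interior vertex, and the cycle consists of all the edges at $\xi$. Conversely, a small circle about $v$ gives a closed walk in $\Gamma_v$ without repeated edges, so $\Gamma_v$ does contain a cycle.

Finally, a cluster lies in $\Gamma_\xi$ for every point $\xi$ of its curve, and we may choose $\xi$ not to be a vertex. ∎

### 2.2. A good line at infinity

The rest of the proof concerns only the labelled graph $\Gamma$. The dimension of $C^r_d(\Delta)$ is unchanged by extending scalars to $\mathbb C$ and making a linear change of $x,y,z$.

Only finitely many points lie on two distinct edge curves, and by (G2) they include all interior vertices. Choose coordinates so that the line $z=0$ avoids these points and is contained in no edge curve. Now set $z=1$.

Let $A=\mathbb C[x,y]$. Write $A_k$ for the polynomials of degree at most $k$, $B_k$ for the binary forms of degree $k$, and $\bar p$ for the leading (highest-degree) form of $p\in A$. By the choice of line, the labels keep their degrees, the interior vertices lie in $\mathbb C^2$, and
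$$\text{distinct labels have coprime leading forms.}$$

Consequently, for every cluster $T$ and every $k\ge D^*-1$,
$$B_k=\bar p_T\,B_{k-m}+\bar q_T\,B_{k-m'},\qquad m=\deg p_T,\quad m'=\deg q_T. \tag{2}$$
Indeed, the two summands have dimensions $k+1-m$ and $k+1-m'$. Their intersection is $\bar p_T\bar q_TB_{k-m-m'}$, of dimension $k+1-m-m'\ge0$. So their sum has dimension $k+1$.

Let $W=\bigoplus_\tau A/(p_\tau)$, and let $W_k\subset W$ consist of the elements represented by polynomials of degree at most $k$. Taking jumps defines a map
$$\delta:A^\Sigma\longrightarrow W.$$
We want the dimension of the kernel of its restriction $A_d^\Sigma\to W_d$. Put $M=W/\delta(A^\Sigma)$.

### 2.3. Lowering the degree

**Lemma 3.** *For $d\ge D^*-2$, the natural map $W_d/\delta(A_d^\Sigma)\to M$ is an isomorphism.*

*Proof.* Write $\mathbf 1_X$ for the list that is $1$ on a set $X$ of faces and $0$ elsewhere. Let $k>d$, so that (2) applies. We prove two claims.

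**(a)** $W_k\subset\delta(A^\Sigma)+W_{k-1}$.

**(b)** If $F\in A_k^\Sigma$ and $\delta F\in W_{k-1}$, then $F-H\in A_{k-1}^\Sigma$ for some spline $H$.

Applied repeatedly, (a) shows that the map is surjective. Likewise (b) shows that $\delta(A^\Sigma)\cap W_d=\delta(A_d^\Sigma)$, so the map is injective.

*Proof of (a).* It suffices to treat an element with a single entry $f\in B_k$, at an edge $\tau$ of a cluster $T$. By (2), there is a form $h$ with $f\in hq_T+(p_T)+A_{k-1}$. Deleting $\tau$ splits the tree $T$ in two. Let $X$ be the part containing $\tau^+$. Every edge of $\Gamma$ leaving $X$, other than $\tau$, has a label dividing $q_T$. So $\delta(hq_T\mathbf 1_X)$ is $hq_T$ at $\tau$ and zero elsewhere, which proves (a).

*Proof of (b).* Let $f_\sigma\in B_k$ be the degree-$k$ part of $F_\sigma$. Since $\delta F\in W_{k-1}$, each $\bar p_\tau$ divides $f_{\tau^+}-f_{\tau^-}$. So the $f_\sigma$ with $\sigma$ in a cluster $T$ are all congruent modulo $\bar p_T$. By (2), there is $h_T\in B_{k-\deg q_T}$ with
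$$f_\sigma\equiv h_T\bar q_T\pmod{\bar p_T}\qquad\text{for all }\sigma\in T.$$

Fix a face $\sigma$. The clusters containing $\sigma$ have distinct labels, and the label of each divides $q_{T'}$ for all the other clusters $T'\ni\sigma$. Hence $f_\sigma-\sum_{T\ni\sigma}h_T\bar q_T$ is divisible by every $\bar p_T$ with $T\ni\sigma$. These forms are pairwise coprime. So, with $P_\sigma=\prod_{T\ni\sigma}p_T$,
$$f_\sigma=\sum_{T\ni\sigma}h_T\bar q_T+c_\sigma\bar P_\sigma\qquad\text{for some }c_\sigma\in B_{k-\deg P_\sigma}.$$

Now erase the bars and set
$$H=\sum_T h_T\,q_T\mathbf 1_T+\sum_\sigma c_\sigma\,P_\sigma\mathbf 1_\sigma .$$
Each $q_T\mathbf 1_T$ is a spline, because the label of every edge leaving $T$ divides $q_T$. Similarly each $P_\sigma\mathbf 1_\sigma$ is a spline. Thus $H$ is a spline of degree at most $k$ with the same degree-$k$ part as $F$. ∎

For $d\ge D^*-2$ we have $d-\deg p_\tau\ge-2$, so
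$$\dim W_d=\phi_1\binom{d+2}{2}-\sum_\tau\binom{d-(r+1)n_\tau+2}{2}.$$
Rank–nullity for $A_d^\Sigma\to W_d$ and Lemma 3 now give, for these $d$,
$$\dim C^r_d(\Delta)=(\phi_2-\phi_1)\binom{d+2}{2}+\sum_\tau\binom{d-(r+1)n_\tau+2}{2}+\dim M. \tag{3}$$
It remains to show that $\dim M=\sum_v\mu_v$.

### 2.4. The cokernel

Let $J_v\subset A$ be the ideal generated by the labels of the edges at $v$. By (G2), its only zero is $v$.

**Lemma 4.** $M\cong\bigoplus_v A/J_v$.

*Proof.* For $w\in W$, let $s_v(w)=\sum_{\tau\ni v}\pm w_\tau\in A/J_v$, where the sign records whether $\tau$ is traversed forwards or backwards in going round the cycle of $\Gamma_v$. Jumps sum to zero round a cycle, so the $s_v$ induce a map $M\to\bigoplus_vA/J_v$. It suffices to show that this map is an isomorphism after localizing at each $\xi\in\mathbb C^2$.

Let $\mathcal O$ be the local ring at $\xi$. Labels not vanishing at $\xi$ are units in $\mathcal O$, so $W$ localizes to $\bigoplus_{\tau\in\Gamma_\xi}\mathcal O/(p_\tau)$. Note that the jumps on a forest can be prescribed arbitrarily, by working outwards from a root of each tree.

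If $\xi$ is not an interior vertex, then $\Gamma_\xi$ is a forest. So $M$ localizes to zero, as does every $A/J_v$.

If $\xi=v$, the target localizes to $\mathcal O/J_v\mathcal O$, and $s_v$ is clearly onto. Suppose $s_v(w)=0$. After changing the representatives $w_\tau\in\mathcal O$ by multiples of $p_\tau$, we have $\sum_{\tau\ni v}\pm w_\tau=0$ in $\mathcal O$. Delete one edge of the cycle of $\Gamma_v$, and choose $F\in\mathcal O^\Sigma$ with jumps $w_\tau$ on the remaining forest. The vanishing sum forces the correct jump on the deleted edge too. Hence $w=\delta F$. ∎

### 2.5. The count at a vertex

**Lemma 5.** $\dim A/J_v=\mu_v$.

*Proof.* Move $v$ to the origin and put $\mathfrak m=(x,y)$. Let $g_1,\dots,g_t$ define the distinct curves of the edges at $v$, so that $t\ge2$ and $J_v=(g_1^{r+1},\dots,g_t^{r+1})$. By (G1), after a linear change of coordinates and scaling, $g_i$ has linear part $L_i=x+b_iy$, with the $b_i$ distinct. Put $a=\lfloor(r+1)/(t-1)\rfloor$. For $k\ge1$, consider
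$$\Phi_k:(B_{k-1})^t\longrightarrow B_{r+k},\qquad (h_i)\longmapsto\sum_i h_iL_i^{r+1}.$$

Identify a linear functional $\lambda$ on $B_{r+k}$ with $u(b)=\lambda\big((x+by)^{r+k}\big)$, which is an arbitrary polynomial in $b$ of degree at most $r+k$. For $0\le j<k$, the derivative $u^{(j)}(b_i)$ is a nonzero constant times $\lambda(y^jL_i^{r+k-j})$, and the forms $y^jL_i^{r+k-j}$ span $L_i^{r+1}B_{k-1}$. So $\lambda$ kills the image of $\Phi_k$ exactly when $\prod_i(b-b_i)^k$ divides $u$. The image therefore has codimension $\max(0,\,r+k+1-tk)$. It follows that
$$\Phi_k\text{ is injective for }k\le a\quad\text{and surjective for }k>a.$$

Surjectivity gives $\mathfrak m^j\subset J_v+\mathfrak m^{j+1}$ for all $j\ge r+a+1$. By the Nullstellensatz, $J_v$ contains a power of $\mathfrak m$. Hence $\mathfrak m^{r+a+1}\subset J_v$.

Modulo $\mathfrak m^{r+a+1}$, every element of $J_v$ can be written as $\sum_i h_ig_i^{r+1}$ with $\deg h_i<a$. This expression is unique. Indeed, if the $h_i$ are not all zero and $k-1$ is the lowest degree of a term in them, then $k\le a$, and injectivity of $\Phi_k$ shows that the sum has a nonzero term of degree $r+k\le r+a$. Therefore
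$$\dim A/J_v=\dim A/\mathfrak m^{r+a+1}-\dim J_v/\mathfrak m^{r+a+1}=\binom{r+a+2}{2}-t\binom{a+1}{2}.$$

If $t\le r+2$, this is $\mu_v$ by definition. If $t>r+2$, then $a=0$ and $a_v=1$, and both numbers equal $\binom{r+2}{2}$. ∎

Equation (3) and Lemmas 4 and 5 prove Theorem 1. ∎

## 3. Remarks

**Non-generic meshes.** The proof of (3) used only that every cluster is a tree. For any mesh with this property, whatever its tangencies, singularities or concurrences, $\dim C^r_d(\Delta)$ is therefore a polynomial in $d$ for $d\ge D^*-2$. For meshes of convex polygons, this reproves the bound $D-2$ of [D] in the case of uniform smoothness.

**The bound.** The inequality $D^*\le D$ can be strict: a large rectangular grid has $D^*=5(r+1)$ and $D=7(r+1)$. As a threshold for agreement with the polynomial in (1), $D^*-2$ cannot be lowered in general. Take two faces separated by a single edge whose label has degree $m\ge3$. Then $D^*=m$, and at $d=m-3$ the polynomial exceeds the true dimension $\binom{d+2}{2}$ by $1$.

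## 4. Meshes from a net

The other case treated in [DS] is independent of Theorem 1 and already has a short proof. For completeness we include it. The idea is theirs; we only replace their appeal to flatness by a basis.

Let $S=\mathbb R[x,y,z]$. Suppose that all $G_\tau$ lie in the span of forms $f_1,f_2,f_3\in S$ of degree $n$ with no common zero in $\mathbb P^2(\mathbb C)$. Let $R=\mathbb R[u_1,u_2,u_3]$ act on $S$ by $u_i\mapsto f_i$, and let $\ell_\tau\in R$ be the linear form that maps to $G_\tau$. Let $C'\subset R^\Sigma$ be the spline module for the labels $\ell_\tau^{r+1}$. Put $C=\bigoplus_dC^r_d(\Delta)$ and $Q=S/(f_1,f_2,f_3)$.

**Theorem 6** ([DS, Thm. 3.2]). *We have $C\cong C'\otimes_RS$ as $S$-modules, $C\cong C'\otimes_{\mathbb R}Q$ as $R$-modules, and*
$$\dim C^r_d(\Delta)=\sum_{ni+j=d}\dim C'_i\cdot\dim Q_j .$$
*If $C'$ has Hilbert series $N(s)/(1-s)^3$, then $C$ has Hilbert series $N(s^n)/(1-s)^3$.*

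*Proof.* Three ternary forms without a common zero are a regular sequence, so $Q$ has Hilbert series $(1-s^n)^3/(1-s)^3$. Choose forms $e_\alpha\in S$ whose classes are a basis of $Q$. By induction on degree, they generate $S$ over $R$. With the $u_i$ given degree $n$, the free $R$-module on these generators has Hilbert series $1/(1-s)^3$, the same as $S$. Hence $S=\bigoplus_\alpha Re_\alpha$.

Multiplication by $p_\tau$ multiplies each coordinate in this basis by $\ell_\tau^{r+1}$. So a list in $S^\Sigma$ is a spline exactly when each of its coordinate lists lies in $C'$. That is, $C=\bigoplus_\alpha C'e_\alpha$, which gives all the assertions. ∎
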